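\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\FC}{\mathsf{FC}}
\newcommand{\EC}{\mathsf{EC}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\CMM}{\mathsf{CMM}}
\newcommand{\noisyR}{\mathsf{noisyR}}
\newcommand{\CG}{\mathsf{CG}^{\mathrm{priv}}}
\newcommand{\CGpub}{\mathsf{CG}^{\mathrm{pub}}}
\newcommand{\zone}{\{0,1\}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}{Open Problem}

\title{Certificate Games and a Superquadratic Gap\\ between Private and Public Coins}
\author{Claude}
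\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the certificate game of a Boolean function, two players hold inputs with
different values and, without communicating, try to name the same index at
which their inputs differ. Chakraborty, G\'al, G\"o\"os, Laplante, Mittal and
Sunny proved that the public coin, entangled and non-signaling complexities of
this game all collapse to the classical adversary bound. For total functions,
the private coin complexity is at most cubic in this common value, and the
largest known gap was quadratic.

We construct total functions with $\CG(f)=\Omega(\CGpub(f)^{9/4})$. The same
functions satisfy $\EC(f)=\Omega(\FC(f)^{9/8})$, which separates expectational
from fractional certificate complexity. This rules out two proposed approaches
to Aaronson's question of whether $\R_0(f)=O(\FC(f)^2)$.

We also strengthen the bounds relating certificate games to query complexity,
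for all partial functions. We show that $\D(f)\le\CG(f)$, where only a bound on
zero-error randomized complexity was known, and that
$\CGpub(f)=O(\noisyR(f))$, which answers a question of Chakraborty et al.
\end{abstract}

\section{Introduction}

The usual query and certificate measures of total Boolean functions are
polynomially related, but many of the exponents are unknown. Deterministic query
complexity satisfies $\D(f)\le\C(f)^2$, where $\C$ is certificate complexity.
When $\C$ is replaced by fractional certificate complexity $\FC$, the known
bound is only $\D(f)=O(\FC(f)^3)$ (see~\cite{BdW02,JKK20}).
Aaronson~\cite{Aar08} asked whether a quadratic bound holds for zero-error
randomized algorithms, that is, whether $\R_0(f)=O(\FC(f)^2)$.

Chakraborty, G\'al, G\"o\"os, Laplante, Mittal and Sunny~\cite{CGG} related
these measures to the following game.

\begin{definition}[Certificate game~\cite{CGG}]
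Let $f$ be a (possibly partial) Boolean function. Alice receives
$x\in f^{-1}(0)$ and Bob receives $y\in f^{-1}(1)$. Each names an index, with no
communication. They win if both name the same index $i$ and $x_i\neq y_i$.
\end{definition}

The complexity of the game is the reciprocal of the best worst-case winning
probability. The main theorem of~\cite{CGG} states that shared randomness,
shared entanglement and non-signaling correlations all give the same complexity
up to constant factors, namely the classical adversary bound $\CMM(f)$. For
total functions this is $\Theta(\FC(f))$. The one model that the theorem does
not cover is the one with private coins, and it is the main subject of this
paper.

\subsection{Motivation and earlier work}

Write $\CG$ and $\CGpub$ for the private and public coin complexities, and $\EC$
for the expectational certificate complexity of Jain et al.~\cite{JKK20}. For
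total functions, the results of~\cite{CGG,JKK20} give
\begin{equation}\label{eq:known}
\R_0(f)=O(\CG(f)),\qquad \CG(f)\le\EC(f)^2,\qquad
\FC(f)\le \EC(f)=O(\FC(f)^{3/2}).
\end{equation}
In particular $\CG(f)=O(\CGpub(f)^3)$. Parity and Tribes show a quadratic gap.
Open Problems~1 and~2 of~\cite{CGG} ask for the best exponents in the bounds on
$\CG$ and on $\EC$ in terms of $\CGpub$. As is pointed out there,
\eqref{eq:known} shows that either of the statements
\[
\EC(f)=O(\CGpub(f))\qquad\text{or}\qquad \CG(f)=O(\CGpub(f)^2)
\]
would answer Aaronson's question positively.

Several neighbouring questions have moved recently. Certificate complexity can
be nearly quadratic in randomized query complexity~\cite{AIK26,BK26}, and block
sensitivity can be superquadratic in sensitivity~\cite{OAI26a}.
Kothari~\cite{Kot26} proved $\D(f)=O(\R(f)^{2.943})$, and Kayal et
al.~\cite{KLL26} characterized the certification versions of $\CG$ and $\EC$. To
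our knowledge, the two statements displayed above had remained open.

\subsection{Our results}

\paragraph{Private versus public coins:}
Our main result is that both statements fail by polynomial factors.

\begin{theorem}\label{thm:main}
Let $c=3-\log_{11}6=2.2527\ldots$\,. For every $N$ that is a power of $11$ there
is a total Boolean function $f$ with
\[
\CGpub(f)=\Theta(\FC(f))=\Theta(N),\qquad
\CG(f)=\Omega(N^{c}),\qquad \EC(f)=\Omega(N^{c/2}).
\]
In particular, $\CG(f)=\Omega(\CGpub(f)^{9/4})$ and
$\EC(f)=\Omega(\FC(f)^{9/8})$.
\end{theorem}

The exponent for $\CG$ therefore lies between $2.25$ and $3$, and the exponent
for $\EC$ lies between $1.125$ and $1.5$. We do not determine either exponent,
and we do not settle Aaronson's question itself.

\paragraph{Private coins and deterministic algorithms:}
One ingredient of the proof is a deterministic form of the first bound
in~\eqref{eq:known}, with no loss in the constant. For every (possibly partial)
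function $f$ we show (Theorem~\ref{thm:D}) that
\[
\D(f)\le\CG(f)\le\EC(f)^2 .
\]
This also strengthens the bound $\R_0(f)=O(\EC(f)^2)$ of~\cite{JKK20}.

\paragraph{Public coins and noisy algorithms:}
Chakraborty et al.\ proved $\CGpub(f)=O(\R(f))$. Their Open Problem~5 asks
whether $\R$ can be replaced by the noisy randomized query complexity of
Ben-David and Blais~\cite{BB20}, which can be exponentially smaller. We show
(Theorem~\ref{thm:noisy}) that it can: for every (possibly partial) $f$,
\[
\CGpub(f)=O(\noisyR(f)).
\]

\section{Certificate game complexity}

Throughout, a partial function is defined on a subset of $\zone^n$, and the
measures in this section are defined for nonconstant functions.

\begin{definition}[Private and public coin complexity]
A private coin strategy assigns a probability distribution $p_z$ on $[n]$ to
each input $z$ in the domain of $f$. We set
\[
\CG(f)=\min_p\ \max_{x\in f^{-1}(0),\,y\in f^{-1}(1)}\
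\Big(\sum_{i:x_i\neq y_i}p_{x,i}\,p_{y,i}\Big)^{-1}.
\]
A public coin strategy is a distribution over pairs of deterministic strategies.
The measure $\CGpub(f)$ is the least reciprocal of the worst-case winning
probability of such a strategy.
\end{definition}

The classical adversary bound $\CMM(f)$ is defined by the same formula as
$\CG(f)$, with $\min\{p_{x,i},p_{y,i}\}$ in place of the product. We use the
following two known results. The measure $\FC$ is defined in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:cited}
For every (possibly partial) $f$ we have $\CGpub(f)=\Theta(\CMM(f))$~\cite{CGG}.
For every total $f$ we have $\CMM(f)=\Theta(\FC(f))$~\cite{AKP21}.
\end{theorem}

\section{Overview of our techniques}

We start from a partial function $g$ on $K$ bits whose domain is an
error-correcting code and which has $\R(g)=\Omega(K)$. We take the parity of $N$
copies of $g$. Since distinct codewords are far apart, this partial function has
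fractional certificates of total weight $O(N)$.

\paragraph{Lower bounds.}
A private coin strategy gives a typical block probability about $1/N$.
Restricted to such a block, the strategy can be rounded to a decision tree that
computes $g$ on most codewords. This yields $\CG=\Omega(N^2K)$, and the bound
passes to every total extension.

\paragraph{Upper bounds.}
The difficulty is to find a total extension that keeps $\FC=O(N)$. Call a block
\emph{intact} if it lies within a fixed radius of the code, and \emph{damaged}
otherwise. On the boundary between these two states, certifying the state of a
block can cost $\Omega(K)$. If we simply reject inputs with a damaged block, all
$N$ blocks can incur this cost at once.

Instead, split the blocks into two groups $A$ and $B$ and use the following
rule.
\begin{quote}
If some block of $A$ is damaged, answer $0$. Otherwise, if some block of $B$ is
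damaged, answer $1$. Otherwise, answer the parity.
\end{quote}
To certify the answer $1$ when all blocks are intact, we must keep the blocks of
$A$ intact. A block of $B$ need only be kept from becoming an intact block of
the opposite value, and this is cheap. For the answer $0$ the roles are
exchanged. With $|A|=5$ and $|B|=6$, no input needs an expensive certificate on
more than $6$ of the $11$ blocks.

To iterate the rule, we give it a real output whose sign is the answer and whose
absolute value says how intact the input is. After $d$ levels there are $11^d$
blocks, of which only $6^d$ are expensive, so we can afford $K=(11/6)^d$. Each
level also narrows the gaps between thresholds, which raises the price of the
cheap certificates. We choose the thresholds so that this price grows by a
factor less than $11$ per level.

The idea of recursing on a nested family of thresholds, and accounting
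separately for crossing one threshold and crossing several, is taken from the
separation of sensitivity and block sensitivity in~\cite{OAI26a}. That work in
turn builds on a construction of Meiburg. The rule we iterate and the measures
we bound are different. Codes were used to separate $\C$ from $\FC$ by Gilmer,
Saks and Srinivasan~\cite{GSS16}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Query complexity}

We write $\D$, $\R_0$, $\R$ and $\Q$ for deterministic, zero-error randomized,
randomized and quantum query complexity, the last two with error $1/3$. By Yao's
principle~\cite{Yao77}, every $g$ has an input distribution under which each
decision tree with error at most $1/3$ has depth at least $\R(g)$.

A \emph{noisy algorithm}~\cite{BB20} is a randomized algorithm that adaptively
chooses an index $i$ and a bias $\gamma\in[0,1]$. At cost $\gamma^2$ it receives
a fresh random bit that equals $x_i$ with probability $(1+\gamma)/2$. The
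measure $\noisyR(f)$ is the infimum of the worst-case expected cost of a noisy
algorithm that computes $f$ with error at most $1/3$.

\subsection{Certificate complexity and its variants}

For $x\in S\subseteq\zone^n$, define
\[
\FC(x,S)=\min\Big\{\sum_i v_i\ :\ v\ge0,\quad
\sum_{i:x_i\neq y_i}v_i\ge1\ \text{ for all } y\notin S\Big\}.
\]
For total $f$, the fractional certificate complexity is
$\FC(f)=\max_x\FC(x,f^{-1}(f(x)))$. Adding weight vectors shows that
\begin{equation}\label{eq:subadd}
\FC(x,S)\le\sum_r\FC(x,S_r)\qquad\text{whenever }\ x\in\bigcap_r S_r\subseteq S.
\end{equation}
If membership in $S_r$ depends on only one block of the input, we may use a
weight vector supported on that block.

The expectational certificate complexity $\EC(f)$ is the least $W$ for which
there are weights $w_{z,i}\in[0,1]$ with $\sum_iw_{z,i}\le W$ for every input
$z$, and $\sum_{i:x_i\neq y_i}w_{x,i}w_{y,i}\ge1$ whenever $f(x)\neq f(y)$.
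Normalizing each $w_z$ to a probability distribution gives
$\CG(f)\le\EC(f)^2$.

\subsection{A hard function on a code}

The next lemma is a standard counting argument.

\begin{lemma}\label{lem:code}
For every positive multiple $K$ of $20$ there are a code
$\Code\subseteq\zone^K$ of minimum distance greater than $K/10$ and a function
$g:\Code\to\zone$ with $\R(g)>K/10$.
\end{lemma}

\begin{proof}
A Hamming ball of radius $K/10$ has fewer than $2^{K/2}$ points, since the
binary entropy of $1/10$ is less than $1/2$. A fixed nonzero vector lies in the
kernel of a random $(K/2)\times K$ matrix over $\mathbb F_2$ with probability
$2^{-K/2}$. Hence some such kernel $\Code$ has minimum distance greater than
$K/10$. The dual code $\Code^\perp$ has at most $2^{K/2}$ words, so some vector
$w$ is at distance greater than $K/10$ from all of them. Define
$g(u)=\langle w,u\rangle$ for $u\in\Code$.

Let $I\subseteq[K]$ with $|I|\le K/10$. Then
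$w\notin\Code^\perp+\mathrm{span}\{e_i:i\in I\}$, so there is a $u^*\in\Code$
that vanishes on $I$ and has $g(u^*)=1$. Adding $u^*$ to a codeword preserves
its bits in $I$ and changes the value of $g$. Thus $g$ is balanced on the
codewords reaching any leaf of depth at most $K/10$. Every decision tree of
depth at most $K/10$ therefore errs on half of $\Code$.
\end{proof}

\section{Lower bounds for private coin certificate games}

\subsection{Lower bound by deterministic query complexity}

The algorithm of Jain et al.~\cite{JKK20} repeatedly chooses a consistent
$1$-input and samples a query from its weights. We accumulate the weights
instead, and query an index once its total reaches $1$. This is the familiar
rounding step of primal-dual covering algorithms~\cite{BE81}.

\begin{lemma}\label{lem:round}
Let $g$ be a (possibly partial) function, and let $w_{z,i}\ge0$ be weights with
$\sum_iw_{z,i}\le W$ for each $z$ in its domain. Suppose that
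$\sum_{i:x_i\neq y_i}w_{x,i}w_{y,i}\ge\omega>0$ for all $x\in g^{-1}(0)$ and
$y\in g^{-1}(1)$. Then $\D(g)\le W^2/\omega$.
\end{lemma}

\begin{proof}
The algorithm keeps a load $L_i\in[0,1]$ for each index, initially $0$. It stops
as soon as all inputs consistent with the answers have the same value, and it
outputs that value. Otherwise it performs another round.

In round $r$, let $U_r$ be the set of unqueried indices, and choose a consistent
$1$-input $y^r$. Some $0$-input is also consistent, and it differs from $y^r$
only inside $U_r$. So $w_{y^r}$ is positive somewhere on $U_r$. Put
\[
\theta_r=\min\{(1-L_i)/w_{y^r,i}\ :\ i\in U_r,\ w_{y^r,i}>0\}.
\]
Add $\theta_rw_{y^r,i}$ to $L_i$ for every $i\in U_r$, and query an index
attaining the minimum. Its load is now $1$, and no load exceeds $1$.

Consider a run with $q\ge1$ rounds, and let $x$ be a $0$-input that is
consistent at the start of round $q$. For each $r\le q$, the inputs $x$ and
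$y^r$ differ only inside $U_r$. With $L_i$ denoting the final loads,
\[
\omega\sum_{r\le q}\theta_r\le
\sum_{r\le q}\theta_r\sum_{i\in U_r}w_{x,i}w_{y^r,i}
=\sum_iw_{x,i}L_i\le W .
\]
Each queried index has load $1$, so
$q\le\sum_iL_i\le W\sum_{r\le q}\theta_r\le W^2/\omega$.
\end{proof}

Taking $W=1$ and $\omega=1/\CG(f)$ gives the following.

\begin{theorem}\label{thm:D}
For any (possibly partial) Boolean function $f$, $\D(f)\le\CG(f)\le\EC(f)^2$.
\end{theorem}

\subsection{Composition with parity}

Let $\oplus_N\circ g$ be the function $g(z^1)\oplus\dots\oplus g(z^N)$, defined
when each block $z^k$ is in the domain of $g$.

\begin{theorem}\label{thm:xor}
For any (possibly partial) Boolean function $g$,
$\CG(\oplus_N\circ g)\ge N^2\,\R(g)/9$.
\end{theorem}

\begin{proof}
Let $p$ be a private coin strategy that wins on every pair with probability at
least $\omega>0$. Write $m_k(z)$ for the probability that $p_z$ assigns to block
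$k$, so that $\sum_km_k(z)=1$. Let $\mu$ be the distribution for $g$ given by
Yao's principle. Drawing $z$ from $\mu^N$, we find a block $k$ with
$\E\,m_k(z)\le1/N$. We can then fix the other blocks so that
\[
\E_{u\sim\mu}\,m_k(z[u])\le1/N,
\]
where $z[u]$ is the resulting input with $u$ in block $k$. By Markov's
inequality, the set $G=\{u:m_k(z[u])\le3/N\}$ has $\mu(G)\ge2/3$.

For $u\in G$, let $w_u$ be the restriction of $p_{z[u]}$ to block $k$. If
$g(u)\neq g(v)$, then $z[u]$ and $z[v]$ have different function values and
differ only in block $k$. Hence $\sum_{i:u_i\neq v_i}w_{u,i}w_{v,i}\ge\omega$.
Lemma~\ref{lem:round} gives a decision tree of depth at most $9/(N^2\omega)$
that computes $g$ on $G$. Its error under $\mu$ is at most $1/3$, so
$\R(g)\le9/(N^2\omega)$.
\end{proof}

\section{A total extension with small fractional certificates}

Fix a positive multiple $K$ of $20$, and let $\Code$ and $g$ be as in
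Lemma~\ref{lem:code}.

\begin{theorem}\label{thm:ext}
For every $d\ge0$, the function $\oplus_{11^d}\circ g$ has a total extension $f$
with
\[
\FC(f)\le 6^dK+O(11^d),
\]
where the implied constant is absolute.
\end{theorem}

\subsection{The construction}

We define functions $h_j:\zone^{11^jK}\to[-1,1]$ for $j\ge0$. The first is
\[
h_0(u)=\sum_{v\in\Code}(-1)^{g(v)}\max\Big\{0,\ 1-\frac{20}{K}\dist(u,v)\Big\}.
\]
At most one summand is nonzero, and $h_0=(-1)^g$ on $\Code$. Moreover,
\begin{equation}\label{eq:lip}
|h_0(u)-h_0(u')|\le\frac{20}{K}\dist(u,u').
\end{equation}
This is clear unless $u$ and $u'$ have nonzero summands at different codewords
$v$ and $v'$. In that case the left side is at most
$2-\frac{20}{K}(\dist(u,v)+\dist(u',v'))$, and \eqref{eq:lip} follows from
$\dist(v,v')>K/10$ and the triangle inequality.

The recursion uses two continuous piecewise linear functions $\psi_A,\psi_B$ on
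$[-1,1]$, with $\psi_A(1)=\psi_B(1)=1$ and the slopes below. The last row
defines a step function $\kappa$ that appears only in the analysis.
\[
\begin{array}{l|ccc}
 & I_0=(0,1] & I_1=[-0.45,0] & I_2=[-1,-0.45)\\ \hline
\text{slope of }\psi_A & 0.66 & 0.46 & 0.23\\
\text{slope of }\psi_B & 0.55 & 0.445 & 0.445\\
\text{value of }\kappa & 1 & 1.5 & 2.5
\end{array}
\]
Both functions are increasing and convex. We have $\psi_A(-1)=0.0065$,
$\psi_B(-1)=0.005$ and $\psi_B(0)=0.45$. In particular, all their values are at
least $\varepsilon:=0.005$. Define $\phi_A,\phi_B:[0,1]\to[-1,1]$ by
\[
\phi_A(t)=\psi_A^{-1}\big(\max\{t,\psi_A(-1)\}\big),\qquad
\phi_B(t)=\psi_B^{-1}\big(\max\{t,\psi_B(-1)\}\big).
\]

An input $x$ of $h_{j+1}$ consists of eleven inputs $x^1,\dots,x^{11}$ of $h_j$.
Write $\eta_i(x)=h_j(x^i)$, and put $A=\{1,\dots,5\}$ and $B=\{6,\dots,11\}$.
With the convention $\sgn(0)=1$, set
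\[
a=\Big(\prod_{i\in A}\sgn\eta_i\Big)\min_{i\in A}|\eta_i|,\qquad
b=\Big(\prod_{i\in B}\sgn\eta_i\Big)\min_{i\in B}|\eta_i|,\qquad
e=\begin{cases}|b|&\text{if }ab<0,\\0&\text{otherwise,}\end{cases}
\]
and define
\[
h_{j+1}=\min\{\phi_A(|a|),\ -\phi_B(e)\}.
\]
For every $\tau\in(-1,1]$, the definitions give
\begin{align}
h_{j+1}\ge\tau&\iff |a|\ge\psi_A(\tau)\ \text{ and }\ e\le\psi_B(-\tau),
\label{eq:plus}\\
-h_{j+1}\ge\tau&\iff |a|\le\psi_A(-\tau)\ \text{ or }\ e\ge\psi_B(\tau).
\label{eq:minus}
\end{align}

Finally, let $f(x)=1$ if $h_d(x)<0$, and let $f(x)=0$ otherwise. If all the
$\eta_i$ are $\pm1$, then $h_{j+1}=ab=\prod_i\eta_i$. By induction, $f$ extends
$\oplus_{11^d}\circ g$.

\subsection{Certifying thresholds}

A \emph{test of level $j$} is a set $T=\{y:\sigma h_j(y)\ge\tau\}$, specified by
a sign $\sigma\in\{\pm1\}$ and a \emph{threshold} $\tau\in[-1,1]$. An input
$x\in T$ \emph{passes} the test with \emph{margin} $\sigma h_j(x)-\tau$. Put
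$\rho=10.995$.

\begin{lemma}\label{lem:step}
Suppose that $x$ passes a test $T$ of level $j+1$ with threshold $\tau>-1$ and
margin $\delta\ge0$. Then there are at most $11$ tests of level $j$, each applied
to one of the eleven blocks and passed by $x$, such that every input passing all
of them passes $T$. They consist of at most $6$ \emph{main tests} and at most
$6$ \emph{guards}, with the following properties.
\begin{enumerate}
\item Every guard has margin at least $\varepsilon$ at $x$.
\item If $\delta>0$, then the thresholds $\tau_r$ and margins $\delta_r$ of the
main tests satisfy $\delta_r>0$ and
\[
\sum_r\frac{\kappa(\tau_r)}{\delta_r}\le\rho\,\frac{\kappa(\tau)}{\delta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the sign of $T$. Put $\tau'=\tau+\delta\in(-1,1]$ and
$\sigma_i=\sgn\eta_i(x)$. There are four cases.

First let $\sigma=1$. By \eqref{eq:plus} we have $|a(x)|\ge\psi_A(\tau')$ and
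$e(x)\le\psi_B(-\tau')$. We take the five main tests
\[
\sigma_i\eta_i\ge\psi_A(\tau)\qquad(i\in A).
\]
Their margins are at least $\psi_A(\tau')-\psi_A(\tau)$. They force
$|a|\ge\psi_A(\tau)$ and preserve the sign of $a$. It remains to force
$e\le\psi_B(-\tau)$.

\smallskip
\noindent\textbf{Case 1: $\sigma=1$ and $|b(x)|\le\psi_B(-\tau')$.}
Choose $k\in B$ with $|\eta_k(x)|=|b(x)|$. Add the main test
$-\sigma_k\eta_k\ge-\psi_B(-\tau)$, whose margin is at least
$\psi_B(-\tau)-\psi_B(-\tau')$. Add also the guard
$\sigma_k\eta_k\ge-\psi_B(-\tau)$, whose margin is at least $\varepsilon$.
Together they force $e\le|\eta_k|\le\psi_B(-\tau)$. We have used six main tests
and one guard.

\smallskip
\noindent\textbf{Case 2: $\sigma=1$ and $|b(x)|>\psi_B(-\tau')$.}
Here $e(x)<|b(x)|$ and $a(x)\neq0$, so $a(x)b(x)>0$. Add the guards
$\sigma_k\eta_k\ge0$ for $k\in B$. Their margins are at least
$|b(x)|>\varepsilon$. They force $b$ to vanish or to keep its sign, and either
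way $e=0$. We have used five main tests and six guards.

\smallskip
Now let $\sigma=-1$. By \eqref{eq:minus} we have $|a(x)|\le\psi_A(-\tau')$ or
$e(x)\ge\psi_B(\tau')$.

\smallskip
\noindent\textbf{Case 3: $\sigma=-1$ and $|a(x)|\le\psi_A(-\tau')$.}
Choose $k\in A$ with $|\eta_k(x)|=|a(x)|$. Take the main test
$-\sigma_k\eta_k\ge-\psi_A(-\tau)$, whose margin is at least
$\psi_A(-\tau)-\psi_A(-\tau')$, and the guard
$\sigma_k\eta_k\ge-\psi_A(-\tau)$, whose margin is at least $\varepsilon$. They
force $|a|\le\psi_A(-\tau)$, which suffices by \eqref{eq:minus}.

\smallskip
\noindent\textbf{Case 4: $\sigma=-1$ and $|a(x)|>\psi_A(-\tau')$.}
Here $e(x)\ge\psi_B(\tau')>0$, so $a(x)b(x)<0$ and $|b(x)|\ge\psi_B(\tau')$.
Take the six main tests $\sigma_i\eta_i\ge\psi_B(\tau)$ for $i\in B$, whose
margins are at least $\psi_B(\tau')-\psi_B(\tau)$. Take the five guards
$\sigma_k\eta_k\ge0$ for $k\in A$, whose margins are at least
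$|a(x)|>\varepsilon$. An input passing all eleven tests has either $a=0$, or
$ab<0$ and $e=|b|\ge\psi_B(\tau)$. In both situations it passes $T$, by
\eqref{eq:minus}.

\smallskip
It remains to check property~2, so let $\delta>0$. By convexity, a difference
$\psi(\tau')-\psi(\tau)$ is at least $\delta$ times the slope listed for the
interval containing $\tau$. The main tests with such margins have positive
thresholds, and hence $\kappa(\tau_r)=1$.

The sixth main test in Case~1 has margin at least $0.445\,\delta$. If $\tau>0$,
its threshold $-\psi_B(-\tau)$ lies in $I_1$, so $\kappa(\tau_r)=1.5$. Otherwise
we use $\kappa(\tau_r)\le2.5$. The main test in Case~3 has margin at least
$0.23\,\delta$ and $\kappa(\tau_r)\le2.5$. We obtain the following upper bounds
on $\delta\sum_r\kappa(\tau_r)/\delta_r$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccc}
 & \tau\in I_0 & \tau\in I_1 & \tau\in I_2\\ \hline
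\text{Cases 1, 2}
 & \frac{5}{0.66}+\frac{1.5}{0.445}<10.95
 & \frac{5}{0.46}+\frac{2.5}{0.445}<16.49
 & \frac{5}{0.23}+\frac{2.5}{0.445}<27.36\\
\text{Case 3}
 & \frac{2.5}{0.23}<10.87 & \frac{2.5}{0.23}<10.87 & \frac{2.5}{0.23}<10.87\\
\text{Case 4}
 & \frac{6}{0.55}<10.91 & \frac{6}{0.445}<13.49 & \frac{6}{0.445}<13.49\\ \hline
\rho\,\kappa(\tau) & 10.995 & 16.4925 & 27.4875
\end{array}
\]
Every bound is smaller than the entry at the bottom of its column.
\end{proof}

Define $\Gamma_0=0$ and $\Gamma_{j+1}=11\,\Gamma_j+60000\,\rho^j$. Since
$\rho<11$,
\[
\Gamma_j=60000\,\frac{11^j-\rho^j}{11-\rho}=O(11^j).
\]

\begin{lemma}\label{lem:cost}
If $x$ passes a test $T$ of level $j$ with threshold $\tau$ and margin
$\delta\ge0$, then
\begin{align}
\FC(x,T)&\le\Gamma_j+6^jK,\label{eq:exact}\\
\FC(x,T)&\le\Gamma_j+20\,\rho^j\,\kappa(\tau)/\delta\qquad\text{if }\delta>0.
\label{eq:gap}
\end{align}
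\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, weight $1$ on each of the $K$ bits
proves~\eqref{eq:exact}. By \eqref{eq:lip}, every $y\notin T$ is at distance at
least $\delta K/20$ from $x$. So weight $20/(\delta K)$ on each bit
proves~\eqref{eq:gap}.

Consider a test of level $j+1$. If $\tau=-1$, then every input passes it and
$\FC(x,T)=0$. Otherwise, apply \eqref{eq:subadd} to the tests of
Lemma~\ref{lem:step}. By \eqref{eq:gap}, each guard costs at most
\[
\Gamma_j+20\,\rho^j\cdot2.5/\varepsilon=\Gamma_j+10000\,\rho^j .
\]
Bound the main tests by \eqref{eq:exact}. There are at most $11$ tests in all,
with at most $6$ of each kind, so
\[
\FC(x,T)\le11\,\Gamma_j+60000\,\rho^j+6\cdot6^jK=\Gamma_{j+1}+6^{j+1}K .
\]
If $\delta>0$, we may bound the main tests by \eqref{eq:gap} instead. Property~2
then gives
\[
\FC(x,T)\le\Gamma_{j+1}+20\,\rho^j\sum_r\frac{\kappa(\tau_r)}{\delta_r}
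\le\Gamma_{j+1}+20\,\rho^{j+1}\,\frac{\kappa(\tau)}{\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Fix any input $x$ and let $\sigma=\sgn h_d(x)$. The test
$\{y:\sigma h_d(y)\ge|h_d(x)|\}$ contains $x$, and $f$ is constant on it. By
\eqref{eq:exact}, $\FC(x,f^{-1}(f(x)))\le\Gamma_d+6^dK$.
\end{proof}

\section{Upper bound on public coin games by noisy query complexity}

The proof in this section tracks the triangular discrimination between the
transcripts of an algorithm on two inputs.

\begin{theorem}\label{thm:noisy}
For any (possibly partial) Boolean function $f$, $\CMM(f)\le18\,\noisyR(f)$.
Consequently $\CGpub(f)=O(\noisyR(f))$.
\end{theorem}

\begin{proof}
Take a noisy algorithm for $f$ of worst-case expected cost $M$. Fixing its
internal randomness gives a binary tree, possibly infinite, in which each
internal node $v$ queries an index $i_v$ with bias $\gamma_v$. Let $P_z(v)$ be
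the probability of reaching $v$ on input $z$. The expected cost spent on
index~$i$ is
\[
c_{z,i}=\E\sum_{v:\,i_v=i}\gamma_v^2P_z(v),
\]
where $\E$ is over the choice of tree. Since $\sum_ic_{z,i}\le M$, there are
probability distributions $p_z$ with $p_{z,i}\ge c_{z,i}/M$. It therefore
suffices to show that, for all $x\in f^{-1}(0)$ and $y\in f^{-1}(1)$,
\begin{equation}\label{eq:noisy}
\sum_{i:x_i\neq y_i}\min\{c_{x,i},c_{y,i}\}\ge\frac1{18}.
\end{equation}

Let $\Phi(s,t)=st/(s+t)$, with $\Phi(0,0)=0$. This function is concave and
homogeneous of degree one, hence superadditive, and it is at most $\min\{s,t\}$.
Give a node $v$ the potential $\Phi(s,t)$, where $s=P_x(v)$ and $t=P_y(v)$. The
root has potential $1/2$. If $x_{i_v}=y_{i_v}$, the potentials of the children
of $v$ add up to that of $v$. If $x_{i_v}\neq y_{i_v}$ and $st>0$, they add up
to
\[
\frac{st\,(1-\gamma_v^2)(s+t)}{(s+t)^2-\gamma_v^2(s-t)^2}
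\ge(1-\gamma_v^2)\,\Phi(s,t).
\]
Thus potential is lost only at nodes with $x_{i_v}\neq y_{i_v}$, and such a node
loses at most $\gamma_v^2\min\{P_x(v),P_y(v)\}$. The expected total loss is
therefore at most the left side of~\eqref{eq:noisy}.

Truncate the trees at depth $\ell$. Let $s_\ell$ and $t_\ell$ be the
probabilities that the algorithm has output $1$ by then, on $x$ and on $y$
respectively. By superadditivity and concavity, the expected total potential of
the leaves of the truncated tree is at most
\[
\Phi(s_\ell,t_\ell)+\Phi(1-s_\ell,1-t_\ell)\le\frac12-\frac{(s_\ell-t_\ell)^2}2 .
\]
Here we used $4\Phi(s,t)=s+t-(s-t)^2/(s+t)$ and $1/u+1/(2-u)\ge2$ for $0<u<2$.
Since $\lim_\ell(t_\ell-s_\ell)\ge1/3$, inequality \eqref{eq:noisy} follows. The
bound on $\CGpub$ now follows from Theorem~\ref{thm:cited}.
\end{proof}

Ben-David and Blais~\cite{BB20} proved that
$\R(f\circ g)=\Omega(\noisyR(f)\R(g))$ for all partial functions. Combining this
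with Theorem~\ref{thm:noisy} gives the following.

\begin{corollary}
For any (possibly partial) Boolean functions $f$ and $g$,
$\R(f\circ g)=\Omega(\CMM(f)\,\R(g))$.
\end{corollary}

\section{Relations and separations between measures}

We now combine the lower bound with the total extension.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=11^d$ and $K=20\lceil(11/6)^d\rceil$, and let $f$ be the function of
Theorem~\ref{thm:ext}. Since $6^dK\le40N$, we have $\FC(f)=O(N)$. At an input
made of codewords, the value of $f$ can be changed by altering any one of the
$N$ blocks alone, so $\FC(f)\ge N$. By Theorem~\ref{thm:cited},
$\CGpub(f)=\Theta(N)$.

A strategy for $f$ is also a strategy for $\oplus_N\circ g$. Theorem~\ref{thm:xor}
and Lemma~\ref{lem:code} give
\[
\EC(f)^2\ge\CG(f)\ge\frac{N^2K}{90}\ge\frac29\,N^2\Big(\frac{11}{6}\Big)^d
=\frac29\,N^{3-\log_{11}6}.
\]
Finally, $6^4<11^3$ shows that $3-\log_{11}6>9/4$.
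\end{proof}

Theorem~\ref{thm:D} also bears on Open Problem~3 of~\cite{CGG}, which asks how
large $\CG$ can be in terms of the positive quantum adversary bound $\MM$.
Ambainis et al.~\cite{ABB17} constructed total functions with
$\D(f)=\widetilde\Omega(\Q(f)^4)$. Since $\MM(f)=O(\Q(f))$, these functions have
$\CG(f)=\widetilde\Omega(\MM(f)^4)$. The exponent in~\cite{CGG} was $3$. The
exponent $4-o(1)$ can also be deduced from the recent separation of $\R$ and
$\Q$ in~\cite{OAI26b}.

\begin{open}
What is the infimum of the exponents $\alpha$ such that
$\CG(f)=O(\CGpub(f)^\alpha)$ for all total $f$?
\end{open}

The answer is at least $3-\log_{11}6$ and at most $3$. By Theorem~\ref{thm:D},
any admissible $\alpha<3$ would give $\D(f)=O(\FC(f)^\alpha)$. A subcubic bound
of this kind has so far been obtained with the larger measure $\R$ in place of
$\FC$~\cite{Kot26}.

\begin{open}
Is there a family of total functions for which $\D(f)$ is superquadratic in
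$\FC(f)$?
\end{open}

The functions of Theorem~\ref{thm:main} are not such a family, because they have
only $NK=O(N^{1.26})$ variables. They do show that a quadratic upper bound on
$\D$ or $\R_0$ in terms of $\FC$ cannot be obtained by bounding $\CG$ or
$\EC^2$.

\end{document}
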